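\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[claim]{Lemma}

\newcommand{\auf}{\langle}
\newcommand{\zu}{\rangle}
\newcommand{\D}{\Diamond}
\newcommand{\B}{\Box}
\newcommand{\Bh}{\B_h}
\newcommand{\Dh}{\D_h}
\newcommand{\Bv}{\B_v}
\newcommand{\Dv}{\D_v}
\newcommand{\dprod}{\times^\delta}
\newcommand{\F}{\mathfrak F}
\newcommand{\G}{\mathfrak G}
\newcommand{\HH}{\mathfrak H}
\newcommand{\M}{\mathfrak M}
\newcommand{\U}{\mathfrak U}
\newcommand{\X}{\mathfrak X}
\newcommand{\Tb}{\mathcal T}
\newcommand{\K}{\mathbf K}
\newcommand{\T}{\mathbf T}
\newcommand{\LS}{\mathbf G}
\newcommand{\CR}{\mathbf{K.2}}
\newcommand{\TCR}{\mathbf{T.2}}
\newcommand{\Cth}{\mathbf C_3}
\newcommand{\Kfour}{\mathbf{K4}}
\newcommand{\Kfourt}{\mathbf{K4.3}}
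\newcommand{\Sfive}{\mathbf{S5}}
\newcommand{\vP}{\mathsf P}
\newcommand{\vQ}{\mathsf Q}
\newcommand{\vS}{\mathsf S}
\newcommand{\vE}{\mathsf E}
\newcommand{\vF}{\mathsf F}
\newcommand{\vI}{\mathsf I}
\newcommand{\vO}{\mathsf O}
\newcommand{\vB}{\mathsf B}
\newcommand{\route}{\mathsf{route}}
\newcommand{\mult}{\mathsf{mult}_{\Tb}}
\newcommand{\sub}{\textit{sub}}

\begin{document}

\title{The decision and finite frame problems of modal product logics\\
with a confluent component, and word problems for groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every modal logic between the three-dimensional products $\K^3$ and $\Sfive^3$ is undecidable, has no finite axiomatisation, and has an undecidable set of finite frames. Two-dimensional products with a $\K$- or $\Sfive$-component are usually much better behaved. We show that adding the Church--Rosser axiom $\D\B\vP\to\B\D\vP$ to the other component is enough to bring back all three negative properties: they hold for every logic between $\CR\times\K$ and $\CR\times\Sfive$. More generally, let $\LS$ be the logic of a Lemmon--Scott axiom $\D^k\B^l\vP\to\B^m\D^n\vP$. We determine, for all $k,l,m,n$, whether $\LS\times\K$ and $\LS\times\Sfive$ are finitely axiomatisable. For $k,m\geq 1$ we prove that these products are decidable iff their finite frames can be recognised iff $l+n\leq 1$. Our method also shows that the finite frame problem of $\K\times\K$ with a diagonal is undecidable, which answers a question of Hampson, Kikot and Kurucz. The undecidability proofs encode the word problem for groups. The symmetry of a group lets us collapse the intended models to finite ones of computably bounded size, even when the group is infinite.
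\end{abstract}

\section{Introduction}\label{intro}

The \emph{product} of two Kripke frames has the Cartesian product of their universes as its set of points, and each of the two accessibility relations acts on its own coordinate. The product $L_h\times L_v$ of two modal logics is the logic of the products of their frames \cite{Segerberg73,Shehtman78,GS98}. Many formalisms can be described in this way (see \cite{gkwz03}). For example, $L\times\Sfive$ is a notational variant of the one-variable fragment of first-order modal logic with constant domains over the frames for $L$.

One usually asks whether a product logic is decidable, and whether it is finitely axiomatisable. A weaker requirement than finite axiomatisability is that its \emph{finite frame problem} be decidable, that is, that one can tell whether a given finite (not necessarily product) frame validates the logic. In dimension three all the answers are negative. Building on \cite{HH01}, Hirsch, Hodkinson and Kurucz \cite{HHK02} proved that every logic between $\K\times\K\times\K$ and $\Sfive\times\Sfive\times\Sfive$ is undecidable, is not finitely axiomatisable, and has an undecidable finite frame problem.

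In dimension two the picture has been more encouraging. Gabbay and Shehtman \cite{GS98} showed that if both components are given by finitely many universal Horn conditions and variable-free formulas, then their product is finitely axiomatisable. Products with $\K$ or $\Sfive$ are decidable even when the other component is as strong as propositional dynamic logic with converse \cite{Wolter00,gkwz03}. There are undecidable two-dimensional products, such as $\Kfour\times\Kfour$ \cite{gkwz05}, and there are products like $\Kfourt\times\Sfive$ and $\mathbf{Diff}\times\mathbf{Diff}$ that are not finitely axiomatisable \cite{KM12,HKKM20}. But the first of these is finitely axiomatisable, and the other two are decidable. We know of no published example of two finitely axiomatisable unimodal logics whose product has an undecidable finite frame problem.

Hampson, Kikot and Kurucz \cite{HKK16} discovered that $\K\times\K$ and $\K\times\Sfive$ become undecidable once the language has a constant $\delta$ for the diagonal. The resulting \emph{$\delta$-product} $\K\dprod\K$ is not finitely axiomatisable either \cite{Kikot10}, and they asked whether the finite frame problem of such logics is decidable \cite[Section~8, Problem~4]{HKK16}.

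In this paper we show that the whole of the three-dimensional theorem has an analogue in dimension two, and that neither a diagonal nor transitivity is needed for it. We study components axiomatised by one of the axioms
\[
\D^k\B^l\vP\to\B^m\D^n\vP
\]
of Lemmon and Scott \cite{LS77}, and denote them by $\LS(k,l,m,n)$. The family covers reflexivity, seriality, symmetry, transitivity, Euclideanness and density. It also contains the logic $\CR=\LS(1,1,1,1)$ of \emph{confluent} frames, where any two successors of a point have a common successor. Our main results are the following:
\begin{enumerate}
\item[(i)] Every logic between $\CR\times\K$ and $\CR\times\Sfive$ is undecidable, is not finitely axiomatisable, and has an undecidable finite frame problem. The same holds with $\CR$ replaced by any $\LS(k,l,m,n)$ with $k,m\geq 1$ and $l+n\geq 2$, by the logic of $\D^k\vP\to\D^n\vP$ for $k>n\geq 2$, or by a certain transitive logic of depth three (Theorem~\ref{t:main}).
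\item[(ii)] The finite frame problem is undecidable throughout a large interval of logics with a diagonal, which contains $\K\dprod\K$ and $\K\dprod\Kfour$ (Theorem~\ref{t:delta}). This answers the question above.
\item[(iii)] For Lemmon--Scott logics, the theorem of Gabbay and Shehtman has a converse. Unless the axiom expresses a universal Horn condition or is equivalent to a variable-free formula, no logic between $\LS(k,l,m,n)\times\K$ and $\LS(k,l,m,n)\times\Sfive$ is finitely axiomatisable (Theorem~\ref{t:nfa}).
\item[(iv)] If $k,m\geq 1$, then for the products of $\LS(k,l,m,n)$ with $\K$ and $\Sfive$, decidability, finite axiomatisability and decidability of the finite frame problem are all equivalent to $l+n\leq 1$ (Corollary~\ref{co:dichotomy}).
\end{enumerate}
In particular, one-variable first-order modal logic without equality is undecidable over confluent frames with constant domains. Table~\ref{table} places these results among the earlier ones.

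\begin{table}
\begin{center}\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l||l|l|l|}
& finitely axiomatisable & validity & finite frame problem\\
\hline\hline
$\K\times\K$, $\K\times\Sfive$ & yes \cite{GS98} & decidable \cite{GS98} & decidable\\
\hline
$\Kfour\times\Kfour$ & yes \cite{GS98} & undecidable \cite{gkwz05} & decidable\\
\hline
$\Kfourt\times\Sfive$ & no \cite{KM12} & decidable \cite{Reynolds97} & decidable\\
\hline
$\K\times\K\times\K$ & no \cite{HHK02} & undecidable \cite{HHK02} & undecidable \cite{HHK02}\\
\hline
$\K\dprod\K$ & no \cite{Kikot10} & undecidable \cite{HKK16} & {\bf undecidable}, Thm.~\ref{t:delta}\\
\hline
$\CR\times\K$, $\CR\times\Sfive$ & {\bf no}, Thm.~\ref{t:main} & {\bf undecidable}, Thm.~\ref{t:main} & {\bf undecidable}, Thm.~\ref{t:main}\\
\hline
`density'${}\times\K$ & {\bf no}, Thm.~\ref{t:nfa} & ? & ?\\
\hline
\end{tabular}
\caption{Axiomatisation and decision problems of product logics.}\label{table}
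\end{center}
\end{table}

\paragraph{On the proof methods.}
In a product model, each point of the first component frame carries a `column' of truth values. If this frame is confluent, then a common successor of two points can hold a copy of both columns, and the second modality can compare the copies. In this way we can make universal statements about two columns and two rows at a time. Such statements are enough to describe a group action (Prop.~\ref{p:action}), and this gives undecidability.

For the finite frame problem we also need the intended model to have a finite p-morphic image, of a size that can be bounded in advance. This is why we use groups, rather than tilings or the counter machines of \cite{HKK16}. A group acts transitively on the rows of its model, so all rows look alike (Prop.~\ref{p:collapse}).

Several ingredients have a history. Word problems were encoded into three-dimensional cylindric algebras by Maddux \cite{Maddux80}, and partial group tables were used for representation problems by Hirsch and Jackson \cite{HJ12}. The proof of Theorem~\ref{t:nfa} is a pigeonhole argument in the tradition of Monk \cite{Monk69}, of the kind used for product logics in \cite{KM12,HKKM20}. Our positive results adapt the methods of \cite{GS98,Shehtman05}.

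\medskip
Section~\ref{defs} fixes the terminology, and Section~\ref{expect} treats the Horn and variable-free cases. Section~\ref{groups} develops the encoding of groups, which is applied to products in Section~\ref{undec} and to $\delta$-products in Section~\ref{delta}. Sections~\ref{nfa} and \ref{dec} complete the two classifications, and Section~\ref{open} lists what remains open.

\section{Product logics and Lemmon--Scott axioms}\label{defs}

We use standard facts about p-morphisms, bisimulations and Sahlqvist formulas, for which see \cite{BdRV01}. \emph{Bimodal formulas} are built from propositional variables using the Booleans and the boxes $\Bh$ and $\Bv$, with duals $\Dh$ and $\Dv$. We write
\[
\Bv^+\phi:=\phi\land\Bv\phi,\qquad\qquad \Bh^{\leq d}\phi:=\bigwedge_{i\leq d}\Bh^i\phi .
\]
By a \emph{logic} we mean a normal modal logic, not necessarily Kripke complete. The smallest logic containing $L$ and $L'$ is $L\oplus L'$. A \emph{frame for} $L$ is a frame validating all of $L$. As usual, $\K$, $\T$, $\Kfour$ and $\Sfive$ are the unimodal logics of all frames, reflexive frames, transitive frames and equivalence relations, respectively.

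The \emph{product} $\F_h\times\F_v$ of $\F_h=\auf W_h,R_h\zu$ and $\F_v=\auf W_v,R_v\zu$ has universe $W_h\times W_v$. The horizontal successors of $\auf x,y\zu$ are the points $\auf x',y\zu$ with $xR_hx'$, and its vertical successors are the points $\auf x,y'\zu$ with $yR_vy'$. We refer to elements of $W_h$ as \emph{columns}, and to elements of $W_v$ as \emph{rows}. For Kripke complete $L_h$ and $L_v$, the logic $L_h\times L_v$ consists of the formulas valid in all $\F_h\times\F_v$ such that $\F_h$ is a frame for $L_h$ and $\F_v$ is a frame for $L_v$.

Following \cite{HKK16}, we also consider the language with an extra constant $\delta$. Frames for it have a distinguished subset interpreting $\delta$, which p-morphisms must preserve and reflect. The frame $\F_h\dprod\F_v$ is $\F_h\times\F_v$ with the subset $\{\auf x,x\zu:x\in W_h\cap W_v\}$, and the logic $L_h\dprod L_v$ is defined accordingly.

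We study two decision problems for a logic $L$, and call $L$ \emph{decidable} if the first one is:

\medskip\noindent
\underline{$L$-{\sc validity:}}\ \ Is a given formula in $L$?

\medskip\noindent
\underline{{\sc Finite frame problem of} $L$:}\ \ Is a given finite frame a frame for $L$?

\medskip\noindent
If $L$ is finitely axiomatisable, then the second problem is decided by checking the axioms.

The unimodal logic $\LS(k,l,m,n)$ is axiomatised by $\D^k\B^l\vP\to\B^m\D^n\vP$. This is a Sahlqvist formula, and it is valid in $\auf W,R\zu$ iff
\begin{equation}\label{ls}
\forall x,y,z\,\bigl(xR^ky\land xR^mz\to\exists u\,(yR^lu\land zR^nu)\bigr).
\end{equation}
Here $R^0$ is the identity. Note that $\LS(k,l,m,n)=\LS(m,n,k,l)$.

Given $l$ and $n$, we always put $t:=l+n$. For $i<t$, a pair $\auf u,u'\zu$ is an \emph{$i$-step} if either $i<l$ and $uRu'$, or $i\geq l$ and $u'Ru$. A \emph{bridge from $u_0$ to $u_t$} is a sequence $u_0,\dots,u_t$ such that $\auf u_i,u_{i+1}\zu$ is an $i$-step for every $i<t$. So a bridge makes $l$ forward steps followed by $n$ backward steps, and the conclusion of \eqref{ls} says that there is a bridge from $y$ to $z$.

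\paragraph{Notation.}
We write $R^i(x)$ for $\{y:xR^iy\}$, and say that $x$ \emph{sees} $y$ if $xRy$. The universal frame $\auf Y,Y\times Y\zu$ is denoted by $\U_Y$, and the set of subformulas of $\phi$ by $\sub(\phi)$.

\section{Products with a Lemmon--Scott component: the tame cases}\label{expect}

We call $\auf k,l,m,n\zu$, and the corresponding axiom, \emph{tame} if
\[
l+n\leq 1,\qquad\mbox{or}\qquad k=0\mbox{ and }l=m+n,\qquad\mbox{or}\qquad m=0\mbox{ and }n=k+l.
\]
In the first case \eqref{ls} is a universal Horn sentence, possibly with equality. In the other two cases it is equivalent to the validity of the variable-free formulas $\B^m\D^n\top$ and $\B^k\D^l\top$, respectively.

The following is the theorem of Gabbay and Shehtman \cite{GS98}. We include a proof in order to cover the case $l=n=0$, where equality occurs.

\begin{proposition}\label{p:match}
Suppose that each of $L_h$ and $L_v$ is axiomatised by finitely many tame axioms. Then $L_h\times L_v$ is axiomatised by these axioms together with
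\begin{equation}\label{com}
\Dh\Dv\vP\leftrightarrow\Dv\Dh\vP\qquad\mbox{and}\qquad\Dh\Bv\vP\to\Bv\Dh\vP .
\end{equation}
\end{proposition}

\begin{proof}
All these formulas belong to $L_h\times L_v$. They are Sahlqvist formulas, so the logic they axiomatise is determined by its countable rooted frames. Let $\F=\auf W,R_h,R_v\zu$ be such a frame. Every countable rooted frame validating \eqref{com} is a p-morphic image of a product frame (\cite{GS98}, \cite[Section~5.1]{gkwz03}), so there is a surjective p-morphism $f:\G_h\times\G_v\to\F$.

Replace $\G_h$ by the frame whose points are the functions $f(x,\cdot)$, and in which $g$ sees $g'$ iff $g(y)R_hg'(y)$ for all $y$. Then $\auf g,y\zu\mapsto g(y)$ is again a surjective p-morphism. The new frame is a substructure of a direct power of $\auf W,R_h\zu$, so it satisfies the Horn conditions of $L_h$. Now do the same with $\G_v$. The variable-free formulas valid in $\F$ are valid in any p-morphic preimage of $\F$, and so in the respective components. Thus $\F$ is a frame for $L_h\times L_v$.
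\end{proof}

For the other axioms, \eqref{ls} is still a first-order condition, so their products with $\K$ and $\Sfive$ are at least recursively enumerable \cite{GS98}. What changes is that there may be many bridges between two columns, and a product frame has to provide one that suits all rows at the same time. All our negative results exploit this.

\section{Group tables and bridges}\label{groups}

A \emph{table} is a tuple $\Tb=\auf A,e,w,\Theta\zu$, where $A$ is a finite set, $e,w\in A$ and $\Theta\subseteq A^3$. We require that, for every $a\in A$, the set $\Theta$ contains $\auf a,e,a\zu$, $\auf e,a,a\zu$, and $\auf a,a',e\zu$ for some $a'\in A$. A \emph{solution} of $\Tb$ in a group $\Gamma$ is a map $a\mapsto\bar a$ from $A$ to $\Gamma$ such that $\bar w\neq 1$ and $\bar a\bar b=\bar c$ for all $\auf a,b,c\zu\in\Theta$. Note that then $\bar e=1$.

\medskip\noindent
\underline{{\sc Table solvability:}}\ \ Does a given table have a solution in some group?

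\medskip\noindent
This problem is undecidable. Indeed, take a finite group presentation and a word. Introduce a letter for each generator and for each prefix of the word and of the relators, add a letter for the inverse of each of these, and record in $\Theta$ the evident equations between them. Let $w$ be the letter of the whole word. The table is solvable iff the word is non-trivial in the presented group, and this is undecidable \cite{Novikov55,Boone59}.

Solvability can be expressed by conditions that involve at most two columns at a time:

\begin{proposition}\label{p:action} {\bf (group action)}\\
Let $Y\neq\emptyset$, and suppose that a non-empty set $x\cdot a\subseteq Y$ is given for all $x\in X$ and $a\in A$. Assume that
\begin{itemize}
\item[{\rm (i)}] every $y\in Y$ belongs to $x\cdot e$ for some $x\in X$,
\item[{\rm (ii)}] if $\auf a,b,c\zu\in\Theta$ and $x\cdot a$ meets $x'\cdot e$, then $x\cdot c=x'\cdot b$,
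\item[{\rm (iii)}] $x\cdot e$ and $x\cdot w$ are disjoint for every $x\in X$.
\end{itemize}
Then $\Tb$ is solvable.
\end{proposition}

\begin{proof}
Let $\Omega:=\{x\cdot e:x\in X\}$. Given $x$ and $a$, by (i) there is $x'$ such that $x\cdot a$ meets $x'\cdot e$. Then $x\cdot a=x'\cdot e\in\Omega$, by (ii) for $\auf a,e,a\zu$. Further, $x\cdot e=x''\cdot e$ implies $x\cdot a=x''\cdot a$, by (ii) for $\auf e,a,a\zu$. So $f_a(x\cdot e):=x\cdot a$ defines a map $f_a:\Omega\to\Omega$. If $\auf a,b,c\zu\in\Theta$ and $x'$ is as above, then
\[
f_b\bigl(f_a(x\cdot e)\bigr)=f_b(x'\cdot e)=x'\cdot b=x\cdot c=f_c(x\cdot e).
\]
Compose maps from left to right. As $f_e$ is the identity, every element of the monoid generated by the $f_a$ has a right inverse in it, so this monoid is a group. By (iii), $f_w\neq f_e$.
\end{proof}

For the rest of this section, fix $l$ and $n$ with $t=l+n\geq 2$. For $i<t$ and formulas $\phi$, $\psi$, let
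\[
\phi\Rightarrow_i\psi\ :=\ \left\{\begin{array}{ll}
\phi\to\Bh\psi, & \mbox{if $i<l$},\\
\Dh\phi\to\psi, & \mbox{if $i\geq l$}.
\end{array}\right.
\]
If this formula holds at both points of an $i$-step $\auf u,u'\zu$ and $\phi$ holds at $u$, then $\psi$ holds at $u'$. Conversely, it is true throughout any model in which every $i$-step from a $\phi$-point leads to a $\psi$-point.

We use variables $\vS_i$, $i\leq t$, to mark the points that a bridge should pass through, and variables $\vE_i$ to record that a walk has escaped from them. Let
\[
\route:=\ (\vS_t\to\neg\vE_t)\land\bigwedge_{i<t}\Bigl(\bigl(\vS_i\Rightarrow_i(\vS_{i+1}\lor\vE_{i+1})\bigr)\land(\vE_i\Rightarrow_i\vE_{i+1})\Bigr).
\]
Given subsets $V_0,\dots,V_t$ of a unimodal frame, put $E_0:=\emptyset$ and
\begin{equation}\label{escape}
E_{i+1}:=\{u':\mbox{there is an $i$-step $\auf u,u'\zu$ with $u\in E_i$, or with $u\in V_i$ and $u'\notin V_{i+1}$}\}.
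\end{equation}

\begin{proposition}\label{p:route} {\bf (routing)}
\begin{itemize}
\item[{\rm (i)}] If $\route$ holds at all points of a bridge $u_0,\dots,u_t$, $\vS_0$ holds at $u_0$, and $\vS_t$ holds at $u_t$, then $\vS_i$ holds at $u_i$ for all $i\leq t$.
\item[{\rm (ii)}] Suppose that each $V_i$ is the set of all $u_i$, where $u_0,\dots,u_t$ ranges over the bridges from $V_0$ to $V_t$. If each $\vS_i$ is interpreted as $V_i$ and each $\vE_i$ as $E_i$, then $\route$ holds everywhere.
\end{itemize}
\end{proposition}

\begin{proof}
(i): Otherwise, take the least $i$ such that $\vS_i$ fails at $u_i$. Then $\vE_j$ holds at $u_j$ for all $j\geq i$, contrary to $\vS_t\to\neg\vE_t$.

(ii): By \eqref{escape}, only the first conjunct needs checking. A point in $E_t\cap V_t$ would be the end of a bridge from $V_0$ with $u_{i+1}\notin V_{i+1}$ for some $i$, and there is no such bridge.
\end{proof}

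Next, take variables $\vP_a$ and $\vQ_a$ for $a\in A$. Let $\mult$ be the conjunction of the following formulas, where $\pm$ means that a variable is either negated in both places or in neither:
\begin{align}
\label{rigid}
&(\vS_i\to\Bv\vS_i)\land(\Dv\vS_i\to\vS_i), && i\leq t,\\
\label{copyp}
&(\vS_0\land\pm\vP_a)\Rightarrow_0(\vS_1\to\pm\vP_a), && a\in A,\\
\label{copyq}
&(\vS_i\land\pm\vQ_a)\Rightarrow_i(\vS_{i+1}\to\pm\vQ_a), && a\in A,\ 0<i<t,\\
\label{test}
&\vS_1\land\Dv(\vQ_a\land\vP_e)\to\Bv(\vQ_c\leftrightarrow\vP_b), && \auf a,b,c\zu\in\Theta,\\
\label{total}
&\vS_t\to\neg(\vQ_e\land\vQ_w)\land\bigwedge_{a\in A}\Dv\vQ_a .
\end{align}
Let $\M$ be a model based on $\auf W_h,R_h\zu\times\auf W_v,R_v\zu$, and fix a row $r_v$. We call a bridge $u_0,\dots,u_t$ in $\auf W_h,R_h\zu$ \emph{proper} if $\M,\auf u_i,r_v\zu\models\vS_i\land\Bv^+\mult$ for all $i\leq t$.

\begin{proposition}\label{p:emul} {\bf (table emulation)}\\
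Suppose that $X\subseteq W_h$ and $\emptyset\neq Y\subseteq R_v(r_v)$ satisfy the following:
\begin{itemize}
\item[{\rm (a)}] for all $x\in X$ and $a\in A$, there is $y\in Y$ with $\M,\auf x,y\zu\models\vQ_a$;
\item[{\rm (b)}] for all $y\in Y$, there is $x\in X$ with $\M,\auf x,y\zu\models\vQ_e$;
\item[{\rm (c)}] for all $x,x'\in X$ and $y\in Y$, there is $u\in W_h$ such that $\M,\auf u,y\zu\models\vP_e$ and there are proper bridges from $u$ to $x$ and from $u$ to $x'$.
\end{itemize}
Then $\Tb$ is solvable.
\end{proposition}

\begin{proof}
We apply Prop.~\ref{p:action} to the sets $x\cdot a:=\{y\in Y:\M,\auf x,y\zu\models\vQ_a\}$. They are non-empty by (a), and (i) holds by (b). By (c), each $x\in X$ is the end of a proper bridge, so (iii) follows from \eqref{rigid} and \eqref{total}.

For (ii), let $\auf a,b,c\zu\in\Theta$ and $y\in x\cdot a\cap x'\cdot e$. Take $u$ as in (c), and a proper bridge $u=u_0,\dots,u_t=x$. By \eqref{rigid}--\eqref{copyq}, in every row from $R_v(r_v)$ the column $u_1$ agrees with $u$ on the $\vP$-variables, and with $x$ on the $\vQ$-variables. So $\M,\auf u_1,y\zu\models\vQ_a\land\vP_e$, and \eqref{test} at $\auf u_1,r_v\zu$ gives
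\[
x\cdot c=\{y'\in Y:\M,\auf u,y'\zu\models\vP_b\}.
\]
The same argument, for $x'$ and the triple $\auf e,b,b\zu$, shows that this set equals $x'\cdot b$.
\end{proof}

We now describe the intended models. Given a group $\Gamma$, let
\[
V_0:=\{0\}\times\Gamma,\qquad V_i:=\{i\}\times\Gamma\times\Gamma\quad(0<i<t),\qquad V_t:=\{t\}\times\Gamma .
\]
The \emph{basic edges} are the edges needed to make each of the sequences
\[
\auf 0,g\zu,\ \auf 1,g,g'\zu,\ \dots,\ \auf t-1,g,g'\zu,\ \auf t,g'\zu\qquad(g,g'\in\Gamma)
\]
a bridge. These are the \emph{basic bridges}. Every basic edge leads from some $V_i$ to the neighbouring set in the direction of $V_l$.

A \emph{layered frame} over $\Gamma$ has as its points those of $V_0,\dots,V_t$, and at most $t+1$ further points called \emph{hubs}. Its \emph{layers} are the sets $V_i$ and the singletons of the hubs. Its relation is the union of the basic edges, some sets of the form $Z\times Z'$ for layers $Z$ and $Z'$, and possibly the identity. We require that the only $i$-steps from $V_i$ to $V_{i+1}$ are those of the basic bridges.

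Given a layered frame $\G$ and a solution of $\Tb$ in $\Gamma$, the \emph{standard model} on $\G\times\U_\Gamma$ is defined as follows. At a point $\auf u,y\zu$,
\begin{itemize}
\item $\vS_i$ is true iff $u\in V_i$, and $\vE_i$ is true iff $u$ is in the set $E_i$ of \eqref{escape};
\item $\vP_a$ is true iff $u$ has the form $\auf 0,g\zu$ or $\auf 1,g,g'\zu$, and $y=g\bar a$;
\item $\vQ_a$ is true iff $u$ has the form $\auf i,g,g'\zu$ or $\auf t,g'\zu$, and $y=g'\bar a$.
\end{itemize}
All other variables are false. In the language with $\delta$, we identify $\auf 0,g\zu$ with $g$, assume that no other point of $\G$ belongs to $\Gamma$, and use the frame $\G\dprod\U_\Gamma$. Then $\delta$ is true exactly where $\vS_0\land\vP_e$ is.

\begin{proposition}\label{p:collapse} {\bf (finite collapse)}\\
The formula $\mult$ is true throughout every standard model. Moreover, there is a computable function $N$ such that every standard model for $\Tb$ has a p-morphic image with at most $N(\Tb)$ points.
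\end{proposition}

\begin{proof}
Formulas \eqref{rigid}--\eqref{copyq} hold by the definitions, and \eqref{total} holds because $\bar w\neq 1$. If the antecedent of \eqref{test} holds in the column $\auf 1,g,g'\zu$, then $g'\bar a=g$. So $g'\bar c=g'\bar a\bar b=g\bar b$, and the consequent holds too.

For the second statement, define
\begin{align*}
\sigma(u,y)&:=\bigl\auf\mbox{layer of $u$},\ \mbox{variables true at $\auf u,y\zu$},\ \{\tau(u',y):\auf u,u'\zu\mbox{ is a basic edge}\}\bigr\zu,\\
\tau(u,y)&:=\bigl\auf\sigma(u,y),\ \{\sigma(u,y'):y'\in\Gamma\}\bigr\zu .
\end{align*}
Paths of basic edges have length at most $t$, so this is a recursion of depth at most $t$. Hence the number of values of $\tau$ has a bound $N(\Tb)$ that can be computed from $t$ and $|A|$.

The group $\Gamma$ acts on $\G$ by multiplying all group coordinates on the left and fixing the hubs, and it acts on the rows by left multiplication. The combined action preserves layers, basic edges and the valuation. Therefore
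\begin{equation}\label{inv}
\tau(gu,gy)=\tau(u,y)\quad\mbox{for all $g\in\Gamma$}.
\end{equation}

It remains to show that the kernel of $\tau$ is a bisimulation, as the quotient is then the required image. Let $\tau(u_1,y_1)=\tau(u_2,y_2)$. The two points satisfy the same variables, and so they agree on $\delta$ as well. The same values of $\sigma$, and hence of $\tau$, occur in the columns $u_1$ and $u_2$, which takes care of vertical successors. Successors along basic edges are matched by the definition of $\sigma$, and a loop is matched by a loop. Finally, suppose that $u_1$ sees $u$ by virtue of a set $Z\times Z'$. Then $u_2\in Z$, so $u_2$ sees $u':=y_2y_1^{-1}u\in Z'$. By \eqref{inv}, $\tau(u',y_2)=\tau(u,y_1)$.
\end{proof}

All our undecidability results are instances of the following criterion.

\begin{proposition}\label{p:crit}
Let $L$ be a logic, with or without $\delta$. Suppose that from every table $\Tb$ one can compute a formula $\phi_\Tb$ such that
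\begin{itemize}
\item[{\rm (i)}] if $\neg\phi_\Tb\notin L$, then $\Tb$ is solvable;
\item[{\rm (ii)}] if $\Tb$ is solvable, then $\phi_\Tb$ is satisfied in a standard model for $\Tb$ based on a frame for $L$.
\end{itemize}
Then $L$ is undecidable, its finite frame problem is undecidable, and it is not finitely axiomatisable.
\end{proposition}

\begin{proof}
By (i) and (ii), $\Tb$ is solvable iff $\neg\phi_\Tb\notin L$. As p-morphic images preserve validity, Prop.~\ref{p:collapse} shows that $\Tb$ is solvable iff $\phi_\Tb$ is satisfiable in some frame for $L$ with at most $N(\Tb)$ points. So an algorithm for the finite frame problem of $L$ would decide solvability. The last statement follows.
\end{proof}

\section{Undecidable products with a `confluent' component}\label{undec}

Let $\Cth$ be the extension of $\Kfour$ by $\B^3\bot$ and the Sahlqvist formula $\D(\D\top\land\B\vP)\to\B(\B\bot\lor\D\vP)$. The latter says that two successors of a point have a common successor, unless one of them is a dead end.

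\begin{theorem}\label{t:main}
Let $L$ be any bimodal logic such that one of the following holds:
\begin{itemize}
\item[{\rm (A)}] $\LS\times\K\subseteq L\subseteq(\T\oplus\LS)\times\Sfive$, where $\LS=\LS(k,l,m,n)$ with $k,m\geq 1$ and $l+n\geq 2$;
\item[{\rm (B)}] $\LS\times\K\subseteq L\subseteq(\T\oplus\LS)\times\Sfive$, where $\LS=\LS(k,0,0,n)$ with $k>n\geq 2$;
\item[{\rm (C)}] $\Cth\times\K\subseteq L\subseteq\Cth\times\Sfive$.
\end{itemize}
Then $L$ is undecidable, its finite frame problem is undecidable, and it is not finitely axiomatisable.
\end{theorem}

\begin{corollary}\label{co:main}
The conclusions of Theorem~\ref{t:main} hold for $\CR\times L_v$, whenever $L_v$ is a Kripke complete logic contained in $\Sfive$. In particular, they hold for $\CR\times\K$, $\CR\times\CR$ and $\CR\times\Sfive$.
\end{corollary}

We prove Theorem~\ref{t:main} by checking the two conditions of Prop.~\ref{p:crit}. In case (A) we may assume by symmetry that $l\leq n$. In case (B) we have $l=m=0$, and in case (C) we put $k=l=m=n=1$.

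In cases (A) and (C), let $\phi_\Tb$ be the conjunction of
\begin{align}
\label{a1}
&\Bh^{\leq k+m+t}\Bv^+\bigl(\mult\land\route\land(\vS_0\lor\vS_t\to\Dh\top)\bigr),\\
\label{a2}
&\Dv\top\land\Bv\Dh^k(\vS_0\land\vP_e)\land\Bv\Dh^m(\vS_t\land\vQ_e).
\end{align}
In case (B), let $d:=n(k-n)$, and let $\phi_\Tb$ be the conjunction of
\begin{align}
\label{b1}
&\vS_t\land\Bh^{\leq k}\Bv^+(\mult\land\route),\\
\label{b2}
&\Bh^{\leq k}\bigl(\vS_t\to\Bv\Dh^n(\vS_0\land\vP_e)\land\Bv\Dh^d(\vS_t\land\vQ_e)\bigr).
\end{align}

\begin{lemma}\label{l:emul} {\bf (bridge generation)}\\
If $\neg\phi_\Tb\notin L$, then $\Tb$ is solvable.
\end{lemma}

\begin{proof}
By the lower bound on $L$, we have $\M,\auf r_h,r_v\zu\models\phi_\Tb$ for some model $\M$ based on a product $\auf W_h,R_h\zu\times\auf W_v,R_v\zu$ whose first component is a frame for $\LS$ or $\Cth$, respectively. We find $X$ and $Y$ satisfying (a)--(c) of Prop.~\ref{p:emul}.

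\smallskip
(A) and (C): Let
\[
Y:=R_v(r_v),\qquad X:=\{x\in R_h^m(r_h):\M,\auf x,r_v\zu\models\vS_t\}.
\]
Then $Y\neq\emptyset$ by \eqref{a2}, (a) holds by \eqref{total}, and (b) holds by \eqref{a2} and \eqref{rigid}. For (c), let $y\in Y$. By \eqref{a2} and \eqref{rigid}, there is $u\in R_h^k(r_h)$ with $\M,\auf u,y\zu\models\vP_e$ and $\M,\auf u,r_v\zu\models\vS_0$. The frame condition gives a bridge from $u$ to every $x\in X$. (In case (C), neither $u$ nor $x$ is a dead end, by \eqref{a1}.) All points of such a bridge are within $k+m+t$ steps of $r_h$. So the bridge is proper, by \eqref{a1} and Prop.~\ref{p:route}(i).

\smallskip
(B): Here the frame condition is $R_h^k\subseteq R_h^n$. As $k>n$, every column reachable from $r_h$ is reachable in fewer than $k$ steps. Also, induction on $j$ gives $R_h^{n+j(k-n)}\subseteq R_h^n$, and so
\begin{equation}\label{shorten}
R_h^{n+jd}\subseteq R_h^n\quad\mbox{for all $j<\omega$}.
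\end{equation}
We define columns $x_0,x_1,\dots$ with $x_iR_h^dx_{i+1}$ and $\M,\auf x_i,r_v\zu\models\vS_t$, together with a list $y_0,y_1,\dots$ of rows from $R_v(r_v)$. Let $x_0:=r_h$. Once $x_i$ is defined, use \eqref{total} to append to the list, for each $a\in A$, a row $y$ with $\M,\auf x_i,y\zu\models\vQ_a$. By now $y_i$ is defined, and by \eqref{b2} and \eqref{rigid} we can choose $x_{i+1}$ so that $\M,\auf x_{i+1},y_i\zu\models\vQ_e$.

Let $X:=\{x_i:i<\omega\}$ and $Y:=\{y_i:i<\omega\}$. Then (a) and (b) hold. For (c), let $i\leq j$ and $y\in Y$. By \eqref{b2}, there is $u\in R_h^n(x_j)$ with $\M,\auf u,y\zu\models\vS_0\land\vP_e$. By \eqref{shorten}, $u\in R_h^n(x_i)$ as well. As $l=0$, this means that there are bridges from $u$ to $x_i$ and to $x_j$. They are proper by \eqref{rigid}, \eqref{b1} and Prop.~\ref{p:route}(i).
\end{proof}

For the other direction we need a frame having all the bridges that \eqref{ls} demands, but no unintended bridge from $V_0$ to $V_t$. Given a group $\Gamma$, let $\G_\Gamma$ be the layered frame with hubs $\alpha_1,\dots,\alpha_l$, $\beta_1,\dots,\beta_n$ whose relation $R$ consists of the basic edges, the identity, and the following:
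\begin{itemize}
\item for $i<l$, the points of $V_i$ see $\alpha_{i+1}$, and so does $\alpha_i$ if $i>0$;
\item for $j<n$, the points of $V_{t-j}$ see $\beta_{j+1}$, and so does $\beta_j$ if $j>0$;
\item $\beta_n$ and the points of $V_l$ see all points, and so does $\alpha_l$ if $l>0$;
\item if $l=0$, then $\beta_{n-1}$ sees all points outside $V_0$.
\end{itemize}

\begin{claim}\label{c:hubs} {\bf (bridges in $\G_\Gamma$)}
\begin{itemize}
\item[{\rm (i)}] For all points $p$ and $q$, there is a bridge from $p$ to $q$.
\item[{\rm (ii)}] Every bridge from $V_0$ to $V_t$ is basic.
\end{itemize}
\end{claim}

\begin{proof}
(i): We need $R^l(p)\cap R^n(q)\neq\emptyset$. Recall that $R$ is reflexive and $l\leq n$. If $q\notin V_0\cup V_t$, then in fewer than $n$ steps $q$ reaches a point that sees everything. So $R^n(q)$ contains all points.

Let $q\in V_t$. If $p\in V_0$, take a basic bridge. Suppose $p\notin V_0$. If $l=0$, then $qR^{n-1}\beta_{n-1}Rp$. If $l>0$, then $R^n(q)$ contains every $\beta_j$. And $R^l(p)$ contains some $\beta_j$, because $p$ either sees one, or reaches in fewer than $l$ steps a point that sees everything.

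Let $q\in V_0$. If $l<n$, then $R^n(q)$ again contains all points. If $l=n$, then the reverse of a bridge is a bridge, so by the previous cases we may assume that $p\in V_0$. Then both $p$ and $q$ see $\alpha_1$.

\smallskip
(ii): Consider a bridge from $\auf 0,g\zu$ to $\auf t,g'\zu$. Suppose first that $l>0$. The points within $l$ steps of $\auf 0,g\zu$ are $\auf 0,g\zu$ itself, the points $\auf i,g,\cdot\zu$ with $i\leq l$, and the $\alpha_i$. The points within $n$ steps of $\auf t,g'\zu$ are $\auf t,g'\zu$ itself, the points $\auf i,\cdot,g'\zu$ with $i\geq l$, and the $\beta_j$. So the $l$th point of the bridge is $\auf l,g,g'\zu$. Only basic edges lead there from the two ends in $l$ and $n$ steps, respectively.

Now suppose that $l=0$. The points within $n-1$ steps of $\auf t,g'\zu$ are $\auf t,g'\zu$ itself, the points $\auf i,\cdot,g'\zu$, and $\beta_1,\dots,\beta_{n-1}$. Of these, only $\auf 1,g,g'\zu$ sees $\auf 0,g\zu$, and only basic edges lead there in $n-1$ steps.
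\end{proof}

\begin{lemma}\label{l:sound} {\bf (soundness)}\\
If $\Tb$ is solvable, then $\phi_\Tb$ is satisfied in a standard model based on a frame for $L$.
\end{lemma}

\begin{proof}
Take a solution of $\Tb$ in a group $\Gamma$.

(A) and (B): By Claim~\ref{c:hubs}(i), $\G_\Gamma$ is a frame for $\T\oplus\LS$, so $\G_\Gamma\times\U_\Gamma$ is a frame for $L$. In the standard model, $\mult\land\route$ holds everywhere, by Props.~\ref{p:collapse} and \ref{p:route}(ii) and Claim~\ref{c:hubs}(ii). In each row $g$, the formula $\vS_0\land\vP_e$ holds in the column $\auf 0,g\zu$, and $\vS_t\land\vQ_e$ holds in the column $\auf t,g\zu$. So in case (A), $\phi_\Tb$ holds at $\auf\beta_n,1\zu$. In case (B), both $R^n$ and $R^d$ are the universal relation by Claim~\ref{c:hubs}(i), and $\phi_\Tb$ holds at $\auf\auf t,1\zu,1\zu$.

(C): Use the layered frame with hubs $r$, $\alpha$, $\beta$ and no loops in which, apart from the basic edges, $r$ sees all other points, the points of $V_0$ see $\alpha$, and the points of $V_2$ see $\beta$. This frame is transitive and validates $\B^3\bot$. The only points other than $r$ that are not dead ends are those of $V_0\cup V_2$, and any two of them have a common successor. So it is a frame for $\Cth$. All its bridges from $V_0$ to $V_2$ are basic, and it follows as before that $\phi_\Tb$ holds at $\auf r,1\zu$.
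\end{proof}

In view of Prop.~\ref{p:crit}, Lemmas~\ref{l:emul} and \ref{l:sound} complete the proof of Theorem~\ref{t:main}.

\bigskip
Both $\Cth$ and $\Sfive$ are transitive logics of finite depth, and so they are locally tabular. Case (C) therefore shows that even the product of two finitely axiomatisable locally tabular logics can be undecidable.

\section{$\delta$-products with an undecidable finite frame problem}\label{delta}

When a diagonal is present, no frame condition is needed, as a formula can ask for a bridge between a given column and the column named by a given row. Below, $\mathbf{GL}$ and $\mathbf{Grz}$ are the logics of strict and of reflexive partial orders, respectively, that have no infinite strictly ascending chains.

\begin{theorem}\label{t:delta}
Let $L$ be any logic that contains $\K\dprod\K$ and is contained in $\mathbf{GL}\dprod\Sfive$ or in $\mathbf{Grz}\dprod\Sfive$. Then the finite frame problem of $L$ is undecidable, and so $L$ is not finitely axiomatisable.
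\end{theorem}

\begin{corollary}\label{co:delta}
The finite frame problems of $\K\dprod\K$, $\K\dprod\Kfour$ and $\K\dprod\Sfive$ are undecidable.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{t:delta}]
We apply Prop.~\ref{p:crit} with $l=0$ and $n=t=2$. Let $\phi_\Tb$ be the conjunction of
\begin{align}
\label{d1}
&\Bh^{\leq 3}\Bv^+\mult\land\Dv\top\land\Bv\Dh(\vS_2\land\vQ_e),\\
\label{d2}
&\Bh\Bv\Bigl(\vS_2\to\Dh\bigl(\vS_1\land\Dh(\vS_0\land\vP_e\land\delta)\bigr)\Bigr).
\end{align}
If $\neg\phi_\Tb\notin L$, then $\M,\auf r_h,r_v\zu\models\phi_\Tb$ for some model $\M$ based on a $\delta$-product frame. Let $Y:=R_v(r_v)$ and $X:=\{x\in R_h(r_h):\M,\auf x,r_v\zu\models\vS_2\}$. Then $Y\neq\emptyset$, and conditions (a) and (b) of Prop.~\ref{p:emul} follow from \eqref{d1}. Let $x\in X$ and $y\in Y$. By \eqref{d2} and \eqref{rigid}, there is a proper bridge $u_0,u_1,x$ with $\M,\auf u_0,y\zu\models\vP_e\land\delta$. Then $u_0=y$, so $u_0$ does not depend on $x$. This gives (c), and so $\Tb$ is solvable.

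Conversely, take a solution of $\Tb$ in $\Gamma$. Let $\G$ be the layered frame with a single hub $r$ in which, apart from the basic edges, $r$ sees all other points, and every point of $V_2$ sees every point of $V_0$. This is a strict partial order whose chains have at most four points. So it is a frame for $\mathbf{GL}$, and adding the identity turns it into a frame for $\mathbf{Grz}$. With either choice, $\phi_\Tb$ holds at $\auf r,1\zu$ in the standard model on $\G\dprod\U_\Gamma$. Indeed, \eqref{d1} holds as in Lemma~\ref{l:sound}, and for the column $\auf 2,g'\zu$ and the row $g$, the diamonds of \eqref{d2} are witnessed by $\auf 1,g,g'\zu$ and $\auf 0,g\zu$.
\end{proof}

\section{Non-finitely axiomatisable products}\label{nfa}

Theorem~\ref{t:main} leaves out most of the axioms with $k=0$ or $m=0$, such as the density axiom $\D\vP\to\D\D\vP$. For finite axiomatisability we can deal with all of them.

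\begin{theorem}\label{t:nfa}
Let $\LS=\LS(k,l,m,n)$, where $\auf k,l,m,n\zu$ is not tame. Then no logic between $\LS\times\K$ and $\LS\times\Sfive$ is finitely axiomatisable.
\end{theorem}

Combining this with Prop.~\ref{p:match}, we obtain:

\begin{corollary}\label{co:nfa}
Let $L_v$ be any of $\K$, $\mathbf D$, $\T$, $\mathbf{KB}$, $\Kfour$, $\mathbf{S4}$, $\Sfive$. Then $\LS(k,l,m,n)\times L_v$ is finitely axiomatisable iff $\auf k,l,m,n\zu$ is tame.
\end{corollary}

To prove Theorem~\ref{t:nfa}, we construct for each $N\geq 2$ a bimodal frame $\F_N$ in which two columns are linked by exactly $N$ bridges, each of them broken in some row. Note that $t=l+n\geq 2$.

We begin with the frame $\HH_N$ of the columns. Take a \emph{fork}, consisting of a point $r$ and two otherwise disjoint paths of lengths $k$ and $m$, leading from $r$ to points $p$ and $q$. (So $p=r$ if $k=0$, and $q=r$ if $m=0$.) To \emph{attach} a bridge from $v$ to $v'$ means to add $t-1$ fresh \emph{inner} points, and just the edges needed to form a bridge from $v$ through them to $v'$. First attach $N$ \emph{main} bridges
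\[
p,\ c^j_1,\ \dots,\ c^j_{t-1},\ q\qquad(j<N).
\]
Then, one at a time and in $\omega$ steps, attach a bridge from $v$ to $v'$ for every pair $\auf v,v'\zu$ of old or new points, except for $\auf p,q\zu$ and, if $l=n$, also for $\auf q,p\zu$. The result is $\HH_N$.

\begin{claim}\label{c:main} {\bf (bridges in $\HH_N$)}\\
The main bridges are the only bridges from $p$ to $q$.
\end{claim}

\begin{proof}
Let $u_0,\dots,u_t$ be a bridge from $p$ to $q$. Let $s\leq\min(l,n)$ be maximal such that $u_{l-i}=u_{l+i}$ for all $i\leq s$. Deleting $u_{l-s+1},\dots,u_{l+s}$ leaves a walk from $p$ to $q$ that makes $l-s$ forward steps followed by $n-s$ backward steps. As $\HH_N$ has no loops, this walk never uses the same edge twice in succession.

Suppose that the walk stays in the fork. Then it makes $k$ backward steps followed by $m$ forward steps. So either $k=0$, $l-s=m$ and $n=s$, or $m=0$, $l=s$ and $n-s=k$. In both cases $\auf k,l,m,n\zu$ is tame, a contradiction.

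So the walk uses an edge of an attached bridge. Consider the last attached bridge of which this is true. The walk neither starts nor ends at an inner point of this bridge, cannot turn back there, and uses no edge added later. So it runs through the whole bridge. As its length is $t-2s$, we have $s=0$, and the walk is this bridge or its reverse. In the first case the bridge was attached from $p$ to $q$, and so it is a main one. In the second case $l=n$ and the bridge was attached from $q$ to $p$. By the construction, this requires $p=q$. But then $k=m=0$ and $l=n$, so $\auf k,l,m,n\zu$ would again be tame.
\end{proof}

To obtain $\F_N$, replace each point $v$ of $\HH_N$ by a \emph{fibre}. This is $\{v\}\times\{0,\dots,N-1\}$ if $v$ is in the fork, $\{v\}\times\{0,1\}$ if $v$ is some $c^j_i$, and a singleton otherwise. Two points are $R_v$-related iff they are in the same fibre. For each edge $\auf v,v'\zu$ of $\HH_N$, we let $R_h$ relate every point over $v$ to every point over $v'$, with the following exceptions:
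\begin{itemize}
\item over an edge of the fork, and over an edge between $c^j_i$ and $c^j_{i+1}$, only points with equal second coordinates are related;
\item over the first edge of the $j$th main bridge, $\auf p,j\zu$ and $\auf c^j_1,1\zu$ are not related;
\item over the last edge of the $j$th main bridge, $\auf c^j_{t-1},0\zu$ and $\auf q,j\zu$ are not related.
\end{itemize}
(The first and last edges of a main bridge are different, as $\auf 0,1,0,1\zu$ is tame.) Observe that
\begin{equation}\label{lift}
\mbox{over each edge, every point of either fibre is related to some point of the other.}
\end{equation}
In particular, the projection onto $\HH_N$ is a p-morphism with respect to $R_h$.

\begin{lemma}\label{l:bad}
$\F_N$ is not a frame for $\LS\times\K$.
\end{lemma}

\begin{proof}
Let $V_0:=\{p\}$, $V_t:=\{q\}$, and $V_i:=\{c^j_i:j<N\}$ for $0<i<t$. We define a model on $\F_N$. Let $\vS_i$ be true over $V_i$, let $\vE_i$ be true over the set $E_i$ of \eqref{escape}, and let $\vB_j$ be true over $c^j_1$. For each $v$ in the fork, let $\vF_v$ be true over $v$. Let $\vI_j$ be true at the points $\auf v,j\zu$ with $v$ in the fork, and $\vO_j$ at the points $\auf c^j_i,0\zu$.

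Let $\theta$ be the conjunction of $\route$ and the following formulas, for all $j<N$:
\begin{align}
\label{n1}
&\mathsf Z\to\Bv\mathsf Z,\qquad\mbox{for $\mathsf Z$ among the $\vS_i$, $\vB_j$, $\vF_v$},\\
\label{n2}
&(\vF_p\to\vS_0)\land(\vF_q\to\vS_t)\land(\vF_r\to\Dv\vI_j)\land\bigl(\vS_1\to\textstyle\bigvee_{j'<N}\vB_{j'}\bigr),\\
\label{n3}
&(\vF_v\to\Dh\vF_{v'})\land\bigl(\vF_v\land\vI_j\to\Bh(\vF_{v'}\to\vI_j)\bigr),\qquad\mbox{for edges $\auf v,v'\zu$ of the fork},\\
\label{n4}
&(\vS_0\land\vI_j)\Rightarrow_0(\vB_j\to\vO_j),\\
\label{n5}
&(\vS_i\land\vO_j)\Rightarrow_i(\vS_{i+1}\to\vO_j),\qquad\mbox{for $0<i<t-1$},\\
\label{n6}
&(\vS_{t-1}\land\vO_j)\Rightarrow_{t-1}(\vS_t\to\neg\vI_j).
\end{align}
By the definition of $R_h$, Claim~\ref{c:main} and Prop.~\ref{p:route}(ii), $\theta$ is true everywhere. So the formula $\vF_r\land\Bh^{\leq k+m+t}\Bv^+\theta$ is satisfiable in $\F_N$.

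Suppose that this formula holds at $\auf x_r,y\zu$ in a product model whose first component is a frame for $\LS$. By \eqref{n3}, there is a homomorphism $v\mapsto x_v$ from the fork to the first component such that $\vF_v$ holds at $\auf x_v,y\zu$. By \eqref{ls}, there is a bridge $u_0,\dots,u_t$ from $x_p$ to $x_q$. By \eqref{n2} and Prop.~\ref{p:route}(i), each $\vS_i$ holds at $\auf u_i,y\zu$, and some $\vB_j$ holds at $\auf u_1,y\zu$.

For this $j$, use \eqref{n2} to choose a successor $y'$ of $y$ such that $\vI_j$ holds at $\auf x_r,y'\zu$. We argue in the row $y'$, using \eqref{n1}. By \eqref{n3}, $\vI_j$ holds at $x_p$ and at $x_q$. By \eqref{n4} and \eqref{n5}, $\vO_j$ holds at $u_1,\dots,u_{t-1}$. So $\vI_j$ fails at $x_q$ by \eqref{n6}, a contradiction.
\end{proof}

Let $\F_N^j$ be obtained from $\F_N$ by \emph{repairing} the $j$th main bridge, that is, by adding to $R_h$ the two pairs that were left out over its first and last edges.

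\begin{lemma}\label{l:repair} {\bf (one good bridge suffices)}\\
$\F_N^j$ is a frame for $\LS\times\Sfive$, for every $j<N$.
\end{lemma}

\begin{proof}
Call an edge of $\HH_N$ \emph{loose} if in $\F_N^j$ all pairs over it are related, and \emph{tight} otherwise. From any point of $\HH_N$ to any point there is a bridge whose first and last edges are loose. Indeed, we can take the $j$th main bridge, its reverse, or one of the bridges attached later.

We build a frame $\X$ and a homomorphism $\rho:\X\to\HH_N$ in $\omega$ stages. Start with one point over each point of $\HH_N$, and no edges. At every later stage, do the following for all points $x$, $x'$ constructed so far:
\begin{itemize}
\item for each successor $v$ of $\rho(x)$, give $x$ a fresh successor over $v$;
\item attach a bridge from $x$ to $x'$, lying over a bridge from $\rho(x)$ to $\rho(x')$ whose first and last edges are loose.
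\end{itemize}
Then $\X$ satisfies \eqref{ls}. The edges of $\X$ lying over tight edges form an undirected forest, because each construction step adds to them at most a pendant edge or a separate path.

A \emph{lifting} is a map $g$ from $\X$ to $\F_N^j$ that is a p-morphism with respect to $R_h$ and sends each $x$ into the fibre over $\rho(x)$. We claim that for every $x$, and every $z$ in that fibre, there is a lifting $g$ with $g(x)=z$. Consider a stage containing $x$. Loose edges impose no constraints. So, using \eqref{lift} along each tree of the forest, we can define a homomorphism $g$ on this stage with $g(x)=z$. Now extend $g$ stage by stage. The inner points of a new bridge are handled by \eqref{lift}, as the first and last edges are loose. Each point $x'$ receives infinitely many fresh successors over each successor of $\rho(x')$. We choose their values so that they exhaust the $R_h$-successors of $g(x')$. This proves the claim.

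Let $Y$ be the set of all liftings. By the claim, $\auf x,g\zu\mapsto g(x)$ is a p-morphism from $\X\times\U_Y$ onto $\F_N^j$.
\end{proof}

\begin{lemma}\label{l:good}
If $\psi\in\LS\times\Sfive$ and $N>4^{t\cdot|\sub(\psi)|}$, then $\psi$ is valid in $\F_N$.
\end{lemma}

\begin{proof}
Take any model on $\F_N$. By the choice of $N$, there are $j\neq j'$ such that $\auf c^j_i,b\zu$ and $\auf c^{j'}_i,b\zu$ satisfy the same subformulas of $\psi$, for all $0<i<t$ and $b<2$. Each of the two pairs added in $\F^j_N$ becomes an $R_h$-pair of $\F_N$ if we replace its point $\auf c^j_i,b\zu$ by $\auf c^{j'}_i,b\zu$. So whenever some $\Bh\chi\in\sub(\psi)$ holds at the source of an added pair, $\chi$ holds at its target. By induction on subformulas, adding the two pairs changes the truth value of no subformula of $\psi$. Hence $\psi$ holds everywhere, by Lemma~\ref{l:repair}.
\end{proof}

If a logic between $\LS\times\K$ and $\LS\times\Sfive$ had a finite axiomatisation, then by Lemma~\ref{l:good} some $\F_N$ would be a frame for it. This contradicts Lemma~\ref{l:bad}, and Theorem~\ref{t:nfa} is proved.

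\section{Decidable products}\label{dec}

We finally show that the condition $l+n\geq 2$ in case (A) of Theorem~\ref{t:main} is exactly what is needed for undecidability.

\begin{theorem}\label{t:dec}
Let $\LS=\LS(k,l,m,n)$ with $k,m\geq 1$ and $l+n\leq 1$. Then $\LS\times\K$ and $\LS\times\Sfive$ are decidable.
\end{theorem}

Together with Prop.~\ref{p:match} and Theorem~\ref{t:main}, this gives:

\begin{corollary}\label{co:dichotomy}
Let $k,m\geq 1$, and let $L$ be $\LS(k,l,m,n)\times\K$ or $\LS(k,l,m,n)\times\Sfive$. Then the following are equivalent:
\begin{itemize}
\item[{\rm (i)}] $L$ is decidable;
\item[{\rm (ii)}] $L$ is finitely axiomatisable;
\item[{\rm (iii)}] the finite frame problem of $L$ is decidable;
\item[{\rm (iv)}] $l+n\leq 1$.
\end{itemize}
\end{corollary}

For Theorem~\ref{t:dec} we use filtration via bisimulation \cite{Shehtman05}. Call a unimodal frame \emph{locally finite} if, for every finite set of labels, there are only finitely many pointed models on it with these labels, up to bisimilarity. For a frame with root $r$, we write $D_i:=R^i(r)$.

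\begin{claim}\label{c:lf} {\bf (locally finite components)}\\
Suppose that $\phi$ is satisfiable in $\F_h\times\F_v$ for some frame $\F_h$ for $\LS$. Then $\F_h$ can be chosen locally finite.
\end{claim}

\begin{proof}
Let $\F_h=\auf W,R\zu$. We may assume that $\phi$ is satisfied in the column of a root $r$ of $\F_h$, and by symmetry that $n=0$. Put $m':=m+1-l$ and $M:=k+m'-1\geq 1$. For both values of $l$, \eqref{ls} implies
\begin{equation}\label{horn}
xR^ky\land xR^{m'}z\to yRz .
\end{equation}
It follows that
\begin{equation}\label{euclid}
xR^Mp\land xR^{M+1}q\to pRq .
\end{equation}
Indeed, take $y$ and $z$ with $xR^kyR^{m'}q$ and $xR^{m'}zR^{k-1}p$. By \eqref{horn} we have $yRz$, so $yR^kp$, and then $pRq$ by \eqref{horn} again.

Next we show by induction on $i$ that
\begin{equation}\label{levels}
R(p)=D_{i+1},\quad\mbox{whenever $p\in D_i$ and $i\geq M$}.
\end{equation}
For $i=M$ this follows from \eqref{euclid}. Let $p\in D_{i+1}$, and let $r=q_0Rq_1R\dots Rq_{i+2}$. By the induction hypothesis $q_iRp$. So \eqref{euclid} with $x=q_{i+1-M}$ gives $pRq_{i+2}$, as required.

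We may also assume that there are only finitely many different sets $D_i$. This is clear if some $D_i$ is empty, so suppose that none is. By \eqref{ls}, $D_m\subseteq D_{k+l}$, and so $D_{m+M}\subseteq D_{k+l+M}$. Then $D_{m+M+1}=D_{k+l+M+1}$ by \eqref{levels}. If $m\neq k+l$, the sequence of the $D_i$ is therefore eventually periodic. If $m=k+l$, replace $\F_h$ by its p-morphic preimage
\begin{equation}\label{graded}
\{\auf p,i\zu:p\in D_i\},\quad\mbox{where $\auf p,i\zu$ sees the points $\auf q,i+1\zu$ with $pRq$}.
\end{equation}
This frame again satisfies \eqref{ls}. Let $d$ be the modal depth of $\phi$, and collapse all points with $i>M+d$ to one reflexive point. By \eqref{levels} these points have successors, so the collapse is a p-morphism, and we obtain a frame for $\LS$ with finitely many sets $D_i$. The columns within $d$ steps of the root are not affected, so $\phi$ is still satisfiable.

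Call a point \emph{deep} if it is in $D_i$ for some $i\geq M$. By \eqref{levels}, the bisimilarity class of a deep point $p$ in a labelled model is determined by the label of $p$, the set $R(p)$, and the sets of labels occurring in the various $D_i$. There are finitely many possibilities for these. Every path of length $M$ ends in a deep point. So, by induction on the longest path of non-deep points starting from a point, there are finitely many possibilities for the other points too.
\end{proof}

\begin{claim}\label{c:fmp} {\bf (finite models)}\\
If $\phi$ is satisfiable in $\F_h\times\F_v$ and $\F_h$ is locally finite, then $\phi$ is satisfiable in a finite p-morphic image of $\F_h\times\F_v'$, for some frame $\F_v'$.
\end{claim}

\begin{proof}
Unravel $\F_v$ and cut it off at the modal depth of $\phi$. This gives a tree $\F'_v$ of finite depth and a model on $\F_h\times\F_v'$ satisfying $\phi$. We define labels and types by induction on the height of the row $y$. The \emph{label} of $\auf x,y\zu$ consists of the variables of $\phi$ true there, and the set of types of its vertical successors. The \emph{type} of $\auf x,y\zu$ is the bisimilarity class of $x$ in $\F_h$, labelled as in the row $y$. By local finiteness, there are finitely many types for each height. Having the same type is a bisimulation for both relations, and the quotient is as required.
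\end{proof}

By these claims, $\LS\times\K$ has the finite model property. It is finitely axiomatisable by Prop.~\ref{p:match}, and so it is decidable.

It remains to reduce $\LS\times\Sfive$ to $\LS\times\K$. Let $\phi$ have modal depth $d$. For $\chi\in\sub(\phi)$, let $\chi'$ be the result of replacing each maximal subformula of the form $\Bv\xi$ by a fresh variable $\mathsf R_\xi$. Then $\phi$ is satisfiable in $\F_h\times\U_Y$ for some $Y$ iff
\[
\Dv\phi'\land\Bh^{\leq d}\bigwedge_{\Bv\xi\in\sub(\phi)}\bigl((\Bv\xi'\to\Bv\mathsf R_\xi)\land(\neg\Bv\xi'\to\Bv\neg\mathsf R_\xi)\bigr)
\]
is satisfiable in $\F_h\times\F_v$ for some $\F_v$. From left to right, interpret $\mathsf R_\xi$ as $\Bv\xi$. From right to left, let $Y$ be the set of successors of the row where the formula holds. This completes the proof of Theorem~\ref{t:dec}.

\bigskip
The same argument shows that $\CR\times\K$ has the finite model property. Indeed, if $\F_h$ is confluent then so is the frame \eqref{graded}, and all its points other than the root have successors. Collapsing the points with $i>d$ gives a confluent frame that is locally finite, so Claim~\ref{c:fmp} applies. Thus $\CR\times\K$ is recursively enumerable and has the finite model property, and it would be decidable if only its finite frames could be enumerated.

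\section{Open problems}\label{open}

For products of a Lemmon--Scott logic with $\K$ or $\Sfive$, our classification of finite axiomatisability is complete. Those of decidability and of the finite frame problem are complete only for $k,m\geq 1$.

\begin{enumerate}
\item Which of the products $\LS(k,l,0,n)\times\K$ are decidable, and which have a decidable finite frame problem? Case (B) of Theorem~\ref{t:main} settles one infinite family. Its proof relies on \eqref{shorten}, and does not apply to the logic of dense frames.

\item Our frames $\G_\Gamma$ have unbounded width. Is the finite frame problem decidable for products with a linear component, such as $\Kfourt\times\Kfourt$ or $\Kfourt\dprod\Sfive$?

\item Is there a version of Corollary~\ref{co:nfa} for components given by several Lemmon--Scott axioms? Theorem~\ref{t:main} allows one to add reflexivity. Our arguments do not allow one to add transitivity: in a rooted frame for $\mathbf{S4.2}$, any finite set of points has a common successor, so a bridge need not be specific to one pair of columns.

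\item The non-finitely axiomatisable products studied in \cite{HKKM20} have explicit infinite axiomatisations by Sahlqvist formulas. Can $\CR\times\K$ be axiomatised by canonical formulas?
\end{enumerate}

\end{document}
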